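\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof of operator error estimates]{A short proof of the operator error estimates
for homogenization of the elliptic Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Periodic differential operators, homogenization, corrector, Steklov smoothing, operator error estimates}
\subjclass[2020]{Primary 35B27}

\begin{abstract}
Let $\A_{D,\e}$ be the matrix elliptic operator $b(D)^*g(x/\e)b(D)$ with the Dirichlet condition
in a bounded domain $\Oo\subset\R^d$ of class $C^{1,1}$, where $g$ is periodic, bounded and
positive definite. Pakhnin and Suslina approximated $\A_{D,\e}^{-1}$ in the
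$(L_2\to H^1)$-norm with an error $O(\sqrt{\e})$. We give a short proof of their results,
including both forms of the corrector and the approximation of the fluxes.
It consists of one change of variables, one cut-off and one energy estimate, with
a Caccioppoli inequality added for the corrector without smoothing.
It uses no homogenization theorem in $\R^d$, no flux corrector, and no boundary strip
estimate with an oscillating weight.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about error estimates in periodic homogenization.
For the general theory, see the monographs [BeLP], [ZhKO], [Sh2] and the survey [ZhPas2].

\head{0.1. Operator error estimates.}
Birman and Suslina [BSu1,2] studied the operators $b(D)^*g(x/\e)b(D)$ in $L_2(\R^d;\C^n)$
by means of Floquet--Bloch theory and analytic perturbation theory. They approximated the resolvent
with an error $O(\e)$ in the $(L_2\to L_2)$-norm and, after adding a corrector, in the
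$(L_2\to H^1)$-norm. From these results Pakhnin and Suslina [PSu] derived the estimate
\[
\|\A_{D,\e}^{-1}-(\A_D^0)^{-1}-\e K_D(\e)\|_{L_2(\Oo)\to H^1(\Oo)}\le C\e^{1/2}
\tag{0.1}
\]
for the Dirichlet problem in a bounded domain $\Oo$. Here $\A_D^0$ is the effective operator and
$K_D(\e)$ is the corrector. It contains the solution $\Lambda$ of the cell problem and the
Steklov smoothing operator; the latter may be omitted if $\Lambda$ is bounded.

\head{0.2. Other approaches.}
Estimates of the type (0.1) had been obtained earlier by Griso [Gr] for scalar equations, by unfolding,
and by Zhikov and Pastukhova [ZhPas1] for scalar equations and elasticity, by the shift method.
Later, Shen [Sh1,2] and Shen and Zhuge [ShZh] gave direct proofs for systems, based on
a skew-symmetric potential for the periodic flux (the flux corrector).
Senik [Se1,2] developed the shift method for locally periodic systems and very general boundary conditions.

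\head{0.3. Main results.}
Theorems 3.1 and 4.1 below contain Theorems 7.1 and 6.1 of [PSu], respectively, with the same correctors,
the same approximations of the fluxes, and the same dependence of the constants on the data.
The estimates are proved for all $0<\e\le1$. As in the journal version of [PSu], the boundary
is of class $C^{1,1}$; this includes the class $C^2$ of the preprint.
Beyond basic facts on Sobolev spaces, we quote only the $H^2$-regularity theorem for systems with
constant coefficients. That theorem is already needed to define the corrector.

\head{0.4. The method.}
Let $S_\e$ be the Steklov operator, $T_\e h=\e\Lambda(x/\e)S_\e h$, and $f=b(D)\widetilde u_0$, where
$\widetilde u_0$ extends the solution of the homogenized problem.
One change of variables gives two bounds for a periodic function multiplied by $S_\e h$ (Lemma 2.1).
They show that $\widetilde u_0+T_\e f$ satisfies the equation up to $O(\e)$ and that
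\[
\|T_\e h\|_{H^1(\R^d)}\le C\bigl(\|h\|_{L_2(\R^d)}+\e\|Dh\|_{L_2(\R^d)}\bigr).
\tag{0.2}
\]
The boundary layer is then handled by (0.2) itself. If $\theta$ is a cut-off function near $\partial\Oo$,
then $T_\e(\theta f)$ has the same boundary values as $T_\e f$, and for $h=\theta f$
the right-hand side of (0.2) contains no periodic functions.
For bounded $\Lambda$, we check that (0.2) remains true without $S_\e$ and apply it to $h=f-S_\e f$.

\head{0.5. Relation to earlier proofs.}
The individual devices are not new. The bounds of Lemma 2.1 go back to Zhikov and Pastukhova;
see [ZhPas1,2] and [Pas, \S4]. The way they are used in Lemma 3.3, with no flux corrector,
is that of [Pas, Subsection 5.1] and [Se1, \S7], where problems in $\R^d$ are treated.
Cutting off before smoothing is an idea of Shen [Sh1]. Lemma 2.2 is standard.
Lemma 4.2 is a form of the multiplier estimate of [ZhPas1] and [PSu, \S2];
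we use the same test function and shorten the computation.

What we contribute is the combination, in which the remaining steps of the earlier proofs become unnecessary.
Each earlier proof in a bounded domain that we know of contains at least one of the following steps,
and the present proof contains none of them:

(a) a reduction to homogenization theorems in $\R^d$, a change of the smoothing operator, and an auxiliary
boundary value problem for the discrepancy [PSu];

(b) the construction and estimation of flux correctors [Sh1,2], [ShZh];

(c) a boundary strip inequality with an oscillating weight
[ZhPas1, Lemma 2.6], [PSu, Lemma 5.3], [ShZh, Lemma 3.4];

(d) unfolding [Gr], or a two-scale resolvent identity with separate interior and boundary parts [Se2].

\noindent Several of these works, of course, treat more general problems than ours.

\head{0.6. The plan of the paper.}
The problem is stated in \S1, and two elementary lemmas are proved in \S2.
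In \S3 we treat the general case, and in \S4 the case of bounded $\Lambda$.

\head{0.7. Notation.}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and the norm in $\C^k$;
for matrices, $|\cdot|$ is the operator norm.
The inner product and the norm in $L_2(\R^d;\C^k)$ are $(\cdot,\cdot)$ and $\|\cdot\|$;
the subscript $\Oo$ indicates integration over $\Oo$. The symbol $\|\cdot\|_{H^1}$ refers to $\R^d$.
Next, $D_l=-i\partial/\partial x_l$ and $\|Du\|^2=\sum_{l=1}^d\|D_lu\|^2$.
Functions in $H^1_0(\Oo)$ are extended by zero. Throughout, $0<\e\le1$.

\section*{\S 1. Statement of the problem. The effective operator}

\head{1.1. The class of operators.}
Let $\Gamma\subset\R^d$ be a lattice with basis $a_1,\dots,a_d$ and cell
$\Omega=\{\sum_j\tau_ja_j:|\tau_j|<1/2\}$. Put $r=\frac12\operatorname{diam}\Omega$, so that $|z|\le r$
for $z\in\Omega$. For a $\Gamma$-periodic matrix-valued function $\varphi\in L_{2,\mathrm{loc}}(\R^d)$, put
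\[
\varphi^\e(x)=\varphi(x/\e),\qquad
\overline{\varphi}=|\Omega|^{-1}\int_\Omega\varphi\,dx,\qquad
M(\varphi)^2=|\Omega|^{-1}\int_\Omega|\varphi|^2\,dx .
\]
Let $g$ be a measurable $\Gamma$-periodic Hermitian $(m\times m)$-matrix-valued function, bounded and
uniformly positive definite. Let $b(D)=\sum_{l=1}^db_lD_l$, where the $b_l$ are constant
$(m\times n)$-matrices, $m\ge n$, and
\[
\alpha_0|\xi|^2\mathbf 1_n\le b(\xi)^*b(\xi)\le\alpha_1|\xi|^2\mathbf 1_n,
\qquad\xi\in\R^d,\quad0<\alpha_0\le\alpha_1<\infty .
\]
Then $|b_l|\le\alpha_1^{1/2}$, and the Plancherel theorem gives
\[
\alpha_0\|Du\|^2\le\|b(D)u\|^2,\qquad u\in H^1(\R^d;\C^n).
\tag{1.1}
\]
Let $\Oo\subset\R^d$ be a bounded domain of class $C^{1,1}$. We fix for it a bounded linear extension operator
$P_\Oo:H^2(\Oo;\C^n)\to H^2(\R^d;\C^n)$.

The notation $A\lesssim B$ means that $A\le CB$ with a constant $C$ depending only on
$m$, $d$, $\alpha_0$, $\alpha_1$, $\|g\|_{L_\infty}$, $\|g^{-1}\|_{L_\infty}$, the lattice $\Gamma$,
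and the domain $\Oo$ (together with $P_\Oo$).

\head{1.2. The effective matrix.}
Let $\Lambda\in H^1_{\mathrm{loc}}(\R^d)$ be the $\Gamma$-periodic $(n\times m)$-matrix-valued weak solution
of the cell problem
\[
b(D)^*\widetilde g=0,\qquad\overline\Lambda=0,\qquad\text{where}\quad
\widetilde g:=g\,(b(D)\Lambda+\mathbf 1_m).
\tag{1.2}
\]
Fourier series show that (1.1) also holds on $\Omega$ for periodic functions. Hence, by the Poincar\'e
inequality and the Lax--Milgram lemma, $\Lambda$ exists, is unique, and satisfies
\[
M(\Lambda)+\sum_{l=1}^dM(D_l\Lambda)+M(\widetilde g)\lesssim1 .
\tag{1.3}
\]
Periodizing test functions, we see that (1.2) holds in the sense of distributions in $\R^d$.
After scaling, $b(D)^*\widetilde g^{\,\e}=0$, and this equation may be tested with any compactly supported
$H^1$-function.

The \textit{effective matrix} $g^0$ is the mean value of $\widetilde g$. Put $E=b(D)\Lambda+\mathbf 1_m$.
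Testing (1.2) with the columns of $\Lambda$ gives $g^0=\overline{E^*gE}$. Since $\overline E=\mathbf 1_m$,
it follows that $g^0$ is Hermitian and $g^0\ge\|g^{-1}\|_{L_\infty}^{-1}\mathbf 1_m$.
By (1.3), $|g^0|\lesssim1$.

\head{1.3. The Dirichlet problems.}
By (1.1) and the Friedrichs inequality,
\[
\|\eta\|^2_{H^1(\Oo)}\lesssim(g^\e b(D)\eta,b(D)\eta)_\Oo,\qquad\eta\in H^1_0(\Oo;\C^n),
\tag{1.4}
\]
and the same is true for $g^0$. Let $\A_{D,\e}$ and $\A^0_D$ be the selfadjoint operators in $L_2(\Oo;\C^n)$
associated with these two forms. For $F\in L_2(\Oo;\C^n)$, the functions
$u_\e=\A_{D,\e}^{-1}F$ and $u_0=(\A_D^0)^{-1}F$ belong to $H^1_0(\Oo;\C^n)$, and
\[
(g^\e b(D)u_\e,b(D)\eta)_\Oo=(F,\eta)_\Oo=(g^0b(D)u_0,b(D)\eta)_\Oo
\tag{1.5}
\]
for all $\eta\in H^1_0(\Oo;\C^n)$. The \textit{flux} is $p_\e=g^\e b(D)u_\e$.

We use the following classical theorem (see [McL, Chapter 4]).
\textit{Let $L$ be a homogeneous second order matrix operator with constant coefficients whose symbol
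satisfies $L(\xi)\ge c|\xi|^2\mathbf 1_n$, $c>0$. If $u\in H^1_0(\Oo;\C^n)$ and $Lu\in L_2(\Oo;\C^n)$, then
$u\in H^2(\Oo;\C^n)$ and $\|u\|_{H^2(\Oo)}\le C\|Lu\|_\Oo$, where $C$ depends only on $n$, $c$, a bound
for the coefficients, and $\Oo$.}
It applies to $L=b(D)^*g^0b(D)$. Thus we may put
\[
\widetilde u_0=P_\Oo u_0,\qquad f=b(D)\widetilde u_0,\qquad\text{and then}\quad
\|f\|_{H^1}\lesssim\|F\|_\Oo .
\tag{1.6}
\]

\section*{\S 2. Smoothing in Steklov's sense. Auxiliary statements}

\head{2.1. The smoothing operator.}
The Steklov operator
\[
(S_\e h)(x)=|\Omega|^{-1}\int_\Omega h(x-\e z)\,dz
\]
is a contraction in $L_2(\R^d)$ and commutes with differentiation.

\head{Lemma 2.1.} \textit{Let $\varphi\in L_{2,\mathrm{loc}}(\R^d)$ be a $\Gamma$-periodic matrix-valued function.
For vector-valued functions $h\in L_2(\R^d)$ and $\eta\in H^1(\R^d)$ of the appropriate sizes,}
\begin{gather}
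\|\varphi^\e S_\e h\|\le M(\varphi)\|h\|,\tag{2.1}\\
|(\varphi^\e S_\e h-\overline\varphi h,\eta)|\le\e rM(\varphi)\|h\|\,\|D\eta\|,\tag{2.2}\\
\|S_\e\eta-\eta\|\le\e r\|D\eta\|.\tag{2.3}
\end{gather}

\head{Proof.} By density, we may take $h,\eta\in C_0^\infty(\R^d)$.
On $\R^d\times\Omega$ with the measure $d\mu=|\Omega|^{-1}dy\,dz$, consider
$\Phi(y,z)=\varphi(y/\e+z)h(y)$.
The mean of a periodic function over a shifted cell does not depend on the shift. Therefore
$\|\Phi\|_{L_2(\mu)}\le M(\varphi)\|h\|$, and
\[
(\varphi^\e S_\e h,\eta)=\int\langle\Phi(y,z),\eta(y+\e z)\rangle\,d\mu,\qquad
(\overline\varphi h,\eta)=\int\langle\Phi(y,z),\eta(y)\rangle\,d\mu;
\]
the first formula is the substitution $x=y+\e z$.
The Cauchy inequality applied to the first integral gives (2.1). Applied to the difference
of the two integrals it gives (2.2), because
$\|\eta(\cdot\pm\e z)-\eta\|\le\e r\|D\eta\|$ for $z\in\Omega$.
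Averaging this last inequality over $z$ gives (2.3). $\bullet$

\smallskip
For $h\in H^1(\R^d;\C^m)$, put $T_\e h=\e\Lambda^\e S_\e h$. By the product rule,
\[
D_lT_\e h=(D_l\Lambda)^\e S_\e h+T_\e D_lh .
\tag{2.4}
\]
Hence (2.1) and (1.3) imply
\[
\|T_\e h\|\lesssim\e\|h\|,\qquad\|T_\e h\|_{H^1}\lesssim\|h\|+\e\|Dh\| .
\tag{2.5}
\]
The first of these bounds holds for all $h\in L_2(\R^d;\C^m)$.

\head{2.2. The boundary strip.}
For $x\in\R^d$, put $\delta(x)=\operatorname{dist}(x,\partial\Oo)$.

\head{Lemma 2.2.} \textit{For $h\in H^1(\R^d;\C^m)$ and $t>0$,}
\[
\int_{\{\delta<t\}}|h|^2\,dx\lesssim t\|h\|^2_{H^1}.
\]

\head{Proof.} The boundary is contained in finitely many sets, each of which is, in suitable orthogonal
coordinates $x=(x',x_d)$, the graph of a Lipschitz function $\gamma$ on $\R^{d-1}$.
The $t$-neighborhood of such a graph lies in the layer $|x_d-\gamma(x')|<(1+\operatorname{Lip}\gamma)t$.
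For $h\in C_0^\infty(\R^d;\C^m)$, which suffices, integrate over this layer the inequality
\[
|h(x)|^2\le\int_\R\bigl(|h(x',s)|^2+|D_dh(x',s)|^2\bigr)\,ds .\quad\bullet
\]

\section*{\S 3. Results in the general case}

\head{3.1.} Let $R_\Oo$ denote restriction to $\Oo$. The corrector is
\[
K_D(\e)=R_\Oo\Lambda^\e S_\e b(D)P_\Oo(\A_D^0)^{-1}.
\]
With $f$ as in (1.6), put $v_\e=\widetilde u_0+T_\e f\in H^1(\R^d;\C^n)$. In $\Oo$, this function equals
$(\A_D^0)^{-1}F+\e K_D(\e)F$.

\head{Theorem 3.1.} \textit{Under the assumptions of Subsection} 1.1, \textit{for all $F\in L_2(\Oo;\C^n)$
and $0<\e\le1$,}
\begin{gather}
\|u_\e-v_\e\|_{H^1(\Oo)}\le C\e^{1/2}\|F\|_\Oo,\tag{3.1}\\
\|p_\e-\widetilde g^{\,\e}S_\e b(D)\widetilde u_0\|_\Oo\le C\e^{1/2}\|F\|_\Oo.\tag{3.2}
\end{gather}
\textit{In operator terms,} (3.1) \textit{is the estimate} (0.1). \textit{The constant $C$ depends only on
$m$, $d$, $\alpha_0$, $\alpha_1$, $\|g\|_{L_\infty}$, $\|g^{-1}\|_{L_\infty}$, the lattice $\Gamma$, and the
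domain $\Oo$.}

\smallskip
Since $\|T_\e f\|\lesssim\e\|F\|_\Oo$ by (2.5) and (1.6), the theorem has the following consequence.

\head{Corollary 3.2.} \textit{For $0<\e\le1$,}
$\|\A_{D,\e}^{-1}-(\A_D^0)^{-1}\|_{L_2(\Oo)\to L_2(\Oo)}\lesssim\e^{1/2}$.

\head{3.2.} We first estimate the residual of $v_\e$ in the equation.

\head{Lemma 3.3.} \textit{We have}
\[
\|g^\e b(D)v_\e-\widetilde g^{\,\e}S_\e f\|\lesssim\e\|Df\|
\tag{3.3}
\]
\textit{and, for all $\eta\in H^1_0(\Oo;\C^n)$,}
\[
|(g^\e b(D)(u_\e-v_\e),b(D)\eta)_\Oo|\lesssim\e\|Df\|\,\|D\eta\| .
\tag{3.4}
\]

\head{Proof.} By (2.4) and the definition of $\widetilde g$,
\[
g^\e b(D)v_\e-\widetilde g^{\,\e}S_\e f=g^\e\Bigl(f-S_\e f+\sum_{l=1}^db_lT_\e D_lf\Bigr),
\]
so (3.3) follows from (2.3) and (2.5).

Since $b(D)^*\widetilde g^{\,\e}=0$, the product rule gives
\[
(\widetilde g^{\,\e}S_\e f-g^0f,\,b(D)\eta)=\sum_{l=1}^d(\widetilde g^{\,\e}S_\e D_lf-g^0D_lf,\,b_l\eta).
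\tag{3.5}
\]
(This is immediate for $f,\eta\in C_0^\infty$, and by (2.1) both sides are continuous on $H^1\times H^1$.)
The mean of $\widetilde g$ is $g^0$, so (2.2) and (1.3) show that the modulus of (3.5) is
$\lesssim\e\|Df\|\,\|D\eta\|$. By (1.5), the form in (3.4) equals $(g^0f-g^\e b(D)v_\e,b(D)\eta)$.
Adding and subtracting $\widetilde g^{\,\e}S_\e f$ and using (3.3), we obtain (3.4). $\bullet$

\head{3.3. Proof of Theorem 3.1.}
Let $\theta=\min\{1,\max\{0,\,3-\delta/(\e r)\}\}$. This function equals $1$ where $\delta\le2\e r$,
vanishes where $\delta\ge3\e r$, and satisfies $|\nabla\theta|\le(\e r)^{-1}$.
By (2.5) with $h=\theta f$ and Lemma 2.2,
\[
\|T_\e(\theta f)\|_{H^1}\lesssim\Bigl(\int_{\{\delta<3\e r\}}|f|^2\,dx\Bigr)^{1/2}+\e\|Df\|
\lesssim\e^{1/2}\|f\|_{H^1}.
\tag{3.6}
\]
The operator $S_\e$ averages over distances at most $\e r$, so $T_\e(f-\theta f)$ vanishes where $\delta<\e r$.
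Consequently, the function
\[
w=u_\e-v_\e+T_\e(\theta f)=u_\e-u_0-T_\e(f-\theta f),
\]
considered in $\Oo$, belongs to $H^1_0(\Oo;\C^n)$. By (1.4), (3.4) with $\eta=w$, and (3.6),
\begin{align*}
\|w\|^2_{H^1(\Oo)}&\lesssim(g^\e b(D)(u_\e-v_\e),b(D)w)_\Oo+(g^\e b(D)T_\e(\theta f),b(D)w)_\Oo\\
&\lesssim\e^{1/2}\|f\|_{H^1}\|w\|_{H^1(\Oo)}.
\end{align*}
Thus both $w$ and $T_\e(\theta f)$ have $H^1(\Oo)$-norm $\lesssim\e^{1/2}\|f\|_{H^1}$.
Together with (1.6), this proves (3.1). Finally, in $\Oo$ we have
\[
p_\e-\widetilde g^{\,\e}S_\e f=g^\e b(D)(u_\e-v_\e)+\bigl(g^\e b(D)v_\e-\widetilde g^{\,\e}S_\e f\bigr),
\]
so (3.2) follows from (3.1), (3.3) and (1.6). $\bullet$

\section*{\S 4. Results in the case of bounded $\Lambda$}

\head{4.1.} In this section $\Lambda\in L_\infty$, and the constants implied by $\lesssim$
may also depend on $\|\Lambda\|_{L_\infty}$. Put
\[
K_D^0(\e)=\Lambda^\e b(D)(\A_D^0)^{-1},\qquad\check v_\e=\widetilde u_0+\e\Lambda^\e f .
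\]
In $\Oo$, we have $\check v_\e=u_0+\e\Lambda^\e b(D)u_0=(\A_D^0)^{-1}F+\e K^0_D(\e)F$.

\head{Theorem 4.1.} \textit{Under the assumptions of Subsection} 1.1, \textit{suppose that
$\Lambda\in L_\infty$. Then for all $F\in L_2(\Oo;\C^n)$ and $0<\e\le1$,}
\begin{gather}
\|u_\e-\check v_\e\|_{H^1(\Oo)}\le C_0\e^{1/2}\|F\|_\Oo,\tag{4.1}\\
\|p_\e-\widetilde g^{\,\e}b(D)u_0\|_\Oo\le C_0\e^{1/2}\|F\|_\Oo.\tag{4.2}
\end{gather}
\textit{In operator terms,} (4.1) \textit{reads}
\[
\|\A_{D,\e}^{-1}-(\A_D^0)^{-1}-\e K^0_D(\e)\|_{L_2(\Oo)\to H^1(\Oo)}\le C_0\e^{1/2}.
\]
\textit{The constant $C_0$ depends only on the data listed in Theorem} 3.1 \textit{and on
$\|\Lambda\|_{L_\infty}$.}

\head{4.2.} We need the bound (2.5) without smoothing.

\head{Lemma 4.2.} \textit{If $\Lambda\in L_\infty$ and $h\in H^1(\R^d;\C^m)$, then
$\Lambda^\e h\in H^1(\R^d;\C^n)$ and}
\[
\|\e\Lambda^\e h\|_{H^1}\lesssim\|h\|+\e\|Dh\| .
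\]

\head{Proof.} The bound for the $L_2$-norm is clear. By density, and by splitting $h$ into the real and
imaginary parts of its components, we may assume that $h=\chi e$, where $\chi\in C_0^\infty(\R^d)$ is
real-valued and $e\in\C^m$ is a unit vector. Put
\[
\psi=\e\Lambda^\e e,\qquad X=b(D)(\chi\psi),\qquad Y=\sum_{l=1}^d(D_l\chi)\,b_l\psi .
\]
Then $\chi\,b(D)\psi=X-Y$, $\ b(D)(\chi^2\psi)=\chi(X+Y)$, and $\|Y\|\lesssim\e\|Dh\|$.
Testing the equation $b(D)^*g^\e(b(D)\psi+e)=0$ with $\chi^2\psi$, we get
$(g^\e(X-Y+h),X+Y)=0$, that is,
\[
(g^\e(X+Y),X+Y)=(g^\e(2Y-h),X+Y).
\]
Hence $\|X+Y\|\lesssim\|2Y-h\|$, and so $\|X\|\lesssim\|h\|+\e\|Dh\|$.
It remains to apply (1.1) to $\chi\psi=\e\Lambda^\e h$. $\bullet$

\head{4.3. Proof of Theorem 4.1.}
We have $\check v_\e-v_\e=\e\Lambda^\e(f-S_\e f)$. By Lemma 4.2, (2.3) and (1.6),
\[
\|\check v_\e-v_\e\|_{H^1}\lesssim\|f-S_\e f\|+\e\|Df\|\lesssim\e\|F\|_\Oo .
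\]
Thus (4.1) follows from (3.1). By the product rule, in $\Oo$ we have
\[
p_\e-\widetilde g^{\,\e}f=g^\e b(D)(u_\e-\check v_\e)+\e g^\e\sum_{l=1}^db_l\Lambda^\e D_lf .
\]
The first term on the right is estimated by (4.1), and the second has norm $\lesssim\e\|F\|_\Oo$ by (1.6).
Since $f=b(D)u_0$ in $\Oo$, this proves (4.2). $\bullet$

\end{document}
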